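# VIRTUAL QUARK MASS EFFECTS IN HADRONIC DECAYS OF THE HIGGS BOSON TO ALL ORDERS IN $\alpha_s$ AT A LARGE NUMBER OF FLAVORS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The contributions of massive virtual quarks to the hadronic Higgs width are evaluated analytically to all orders in $\alpha_s$, at the highest power of the number $N$ of light flavors. The double-triangle diagrams, which contain two chains of quark loops, are included. For a light virtual quark the $O(\alpha_s^2)$ term $12\,m_v^2/M_H^2$ is extended to all orders, and the coefficients are given in terms of zeta values through $O(\alpha_s^6N^4)$. For a heavy virtual top quark the all-order series is expressed through $\Gamma$-functions and their derivatives. It reproduces the three known leading-$N$ coefficients and yields the $O(\alpha_s^5N^3)$ one. The scale dependence and the large-order behavior are discussed. Lower powers of $N$ are not calculated.

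## 1. Introduction

Decays into quarks dominate the width of the Higgs boson, and their rate measures the Yukawa couplings. The QCD corrections are large. They depend on the mass of the quark coupled to the Higgs boson and also on the masses of the quarks in virtual loops.

The $O(\alpha_s)$ correction is known for any quark mass [1], and the massless limit is known to $O(\alpha_s^4)$ [2]. Surguladze [3] calculated the quadratic mass corrections at $O(\alpha_s^2)$. He found the term $12(\alpha_s/\pi)^2\sum_v m_v^2/M_H^2$ due to light virtual quarks and left the virtual top quark as an open problem. The result was confirmed in [4] and extended to higher powers of the mass in [5]. The full mass dependence at $O(\alpha_s^2)$ is now available [6].

The top-induced terms were obtained at $O(\alpha_s^2)$ [4,7], $O(\alpha_s^3)$ [8] and $O(\alpha_s^4)$ [9]. Recently their dependence on $m_b$ was calculated through $O(\alpha_s^4)$, together with part of the $O(\alpha_s^3)$ mass dependence of the $y_b^2$ term [10]. The five-loop vacuum anomalous dimension [11] controls the ultraviolet divergence of the quadratic mass term to $O(\alpha_s^4)$.

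At large $N$ the massless nonsinglet correlator, which has one chain of quark loops, was obtained to all orders by Broadhurst, Kataev and Maxwell [12]. The virtual quark terms require diagrams with two chains. A recent Padé study [13] notes that only three coefficients of the top-induced series are known and that no exact large-$N$ result exists for it.

In the present work both virtual quark series are evaluated at the highest power of $N$ to all orders. The main results are eqs. (9), (18) and (21) for light quarks and eqs. (28) and (30) for the top quark. To my knowledge, these formulas and the coefficients from $O(\alpha_s^5)$ onward are new. I claim no priority for the lower orders. The tools are standard: the Borel representation of chains [14], integration by parts [15], complex-plane integration of single-valued polylogarithms [16], and the large-mass expansion [17].

## 2. Preliminary relations

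Let $j_f=m_f\bar q_fq_f$ and $a=\alpha_s(M_H)/\pi$. The coupling and the light masses are $\overline{\rm MS}$ quantities of the $N$-flavor theory. The width is proportional to the imaginary part of the correlator of $\sum_fj_f+j_t$. Its Born term for flavor $f$ is $\frac{3}{8\pi^2}m_f^2Q^2\ln Q^2$.

For $m_f,m_v\ll M_H\ll m_t$, the part of the width that depends on the light masses is

$$
\Gamma=\frac{3\sqrt2G_FM_H}{8\pi}\sum_fm_f^2\sum_n a^n\Big[r_n+\frac{m_f^2}{M_H^2}\,b_n+\sum_v\frac{m_v^2}{M_H^2}\,c_n+d_n\Big]+\dots \tag{1}
$$

The coefficients $r_n,b_n,c_n$ belong to the theory without the top quark, and $d_n$ is the top-induced term at leading power. All cuts are included, also the purely gluonic ones. The coefficients $c_n$ and $d_n$ start at $n=2$ and are polynomials in $N$ of degree $n-2$. Their highest coefficients are the subject of this paper.

An additional light quark loop costs at least one power of $a$, and exactly one only if it is a gluon self-energy. The highest power of $N$ therefore comes from the three-loop diagrams with dressed gluon lines. On a line of Euclidean momentum squared $x$, the coupling is replaced by $a(x)$, where

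$$
\frac1{a(x)}=\frac1a-\sum_v\int_0^1d\xi\,\xi\bar\xi\,\ln\frac{m_v^2+\xi\bar\xi x}{\mu^2},\qquad \bar\xi=1-\xi . \tag{2}
$$

For massless loops the sum equals $\frac N6\ln(xe^{-5/3}/\mu^2)$. Expanding in $a$ then gives

$$
a(x)a(y)=\sum_{n\ge0}a^{n+2}(n+1)!\Big(-\frac N6\Big)^n[u^n]\int_0^1d\xi\;(\mu^2e^{5/3})^u\,x^{-\xi u}y^{-\bar\xi u}, \tag{3}
$$

where $[u^n]$ extracts a Taylor coefficient.

In the gauge-invariant sets considered below, the gluon self-energies are the only subdivergences. The overall divergence is polynomial in $Q^2$ and has no imaginary part. After it is subtracted, the integrals can be taken in four dimensions and expanded in $u$ under the integral sign.

I use the notation $\zeta_k=\zeta(k)$ and

$$
u_1=\xi u,\quad u_2=\bar\xi u,\quad p=u_1u_2,\quad \bar u=1-u,\quad \partial_i=\partial/\partial u_i .
$$

A bar over a function denotes its average over $\xi$. Thus $\bar p=u^2/6$.

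## 3. $O(\alpha_s^{n+2}N^n)$ contribution of the light virtual quarks

**The triangle.** Take $Q^2=1$, $k_1+k_2=q$, $x=k_1^2$, $y=k_2^2$ and $\kappa=k_1\cdot k_2=(1-x-y)/2$. The two orientations of a quark loop couple $\bar q q$ to two gluons with strength $2aTm\,t_{\mu\nu}$, up to a sign. Here $T=1/2$, and the Dirac trace gives

$$
t_{\mu\nu}=\int\frac{d^{4-2\varepsilon}l}{\pi^{2-\varepsilon}}\,
\frac{(2l+k_1)_\mu(2l-k_2)_\nu+k_{1\nu}k_{2\mu}-\delta_{\mu\nu}(\kappa+l^2+m^2)}
{(l^2+m^2)\,[(l+k_1)^2+m^2]\,[(l-k_2)^2+m^2]} . \tag{4}
$$

This is the familiar finite and transverse off-shell vertex [18]. Put $z=X+iY$, $w=1-z$, $x=|z|^2$ and $y=|w|^2$, and define

$$
\Delta=xy-\kappa^2=Y^2,\quad \tau=x-y,\quad L_+=\ln xy,\quad L_-=\ln\frac xy,\quad \ell=\frac{L_++\tau L_-}{2}.
$$

The massless scalar triangle is given by the Bloch–Wigner function $D$ [19]:

$$
\Phi=\frac{2D(z)}{Y},\qquad D=\operatorname{Im}{\rm Li}_2(z)+\ln|z|\arg w,\qquad
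\partial_zD=\frac i4\Big(\frac{\ln y}{z}+\frac{\ln x}{w}\Big). \tag{5}
$$

The tensor (4) has two components. The component $t_\perp$ refers to the two directions orthogonal to both momenta. The component $t_\parallel$ refers to the polarizations in their plane. At $m=0$ the one-loop reduction gives

$$
t_\perp=1-\kappa\Phi-\frac{xy\Phi+x(1-X)\ln x+yX\ln y}{2\Delta},\qquad
t_{\mu\mu}=2-L_+-(1+2\kappa)\Phi\equiv2A .
$$

Since $t_{\mu\mu}=2t_\perp+\kappa t_\parallel/\sqrt{xy}$, one finds

$$
t_\perp=A-\kappa P,\qquad t_\parallel=2\sqrt{xy}\,P,\qquad P=\frac{\kappa\Phi+\ell}{2\Delta}. \tag{6}
$$

Hence

$$
W\equiv t_{\mu\nu}t_{\mu\nu}=2A^2-4\kappa AP+(6\kappa^2+4\Delta)P^2 .
$$

For any function $\phi$ define

$$
\langle\phi\rangle=\int\frac{d^4k_1}{\pi^2}\,\omega\phi=\frac1\pi\int dx\,dy\,\sqrt\Delta\;\omega\phi=\frac2\pi\int d^2z\,\Delta\,\omega\phi,
\qquad \omega=x^{-1-u_1}y^{-1-u_2}. \tag{7}
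$$

With the gluon lines weighted as in (3), the double triangle equals

$$
\frac3{8\pi^2}\,m_f^2m_v^2\,C_FT\,a^2\,(Q^2)^{-u}\,G,\qquad G=\langle W\rangle .
$$

One has $W=O(x\ln^2x)$ as $x\to0$ and $W\to12$ at infinity. The expansion in the masses is therefore infrared safe at this order.

**The double bubble.** By (2), a light flavor changes the coupling by $a^2(x)\,m_v^2/x$. The required skeleton is thus the two-loop massless correlator with its gluon propagator multiplied by $x^{-\lambda}$, at $\lambda=1+u$. According to eqs. (14)–(25) of [12], this correlator equals $\frac3{8\pi^2}m_f^2\,a\,(Q^2)^{1-\lambda}F(\lambda)$, with

$$
F(\lambda)=-\frac2{\lambda^2}-\frac2\lambda\Big[\frac2{1-\lambda}-\frac1{2-\lambda}+\frac{8(1-\lambda)}3\sum_{k\ge2}\frac{(-1)^kk}{(k^2-(1-\lambda)^2)^2}\Big]. \tag{8}
$$

Continuing to $Q^2=-M_H^2-i0$ and using $C_FT=2/3$, one obtains

$$
\boxed{\;c_{n+2}=(n+1)!\Big(-\frac N6\Big)^n\mathcal C_n+O(N^{n-1}),\qquad
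\sum_n\mathcal C_nu^n=e^{5u/3}\,\frac{\sin\pi u}{\pi}\Big[F(1+u)+\frac23\bar G\Big].\;} \tag{9}
$$

It remains to evaluate $G$.

**Removal of the Gram determinants.** Let $\theta=x\partial_x+y\partial_y$. Then $\theta\kappa=\kappa-\frac12$ and $\theta\Delta=\kappa+2\Delta$. From (5),

$$
\theta\Phi=-\Phi-P,\qquad \Delta\,\theta P=-\big(2\Delta+\tfrac32\kappa\big)P-\tfrac14(\Phi-2-\tau L_-). \tag{10}
$$

Integrating $(\theta+2)(\Delta^{3/2}\omega\phi)$ over $dx\,dy$ gives

$$
\big\langle\Delta\,\theta\phi+\tfrac32\kappa\phi+(3-u)\Delta\phi\big\rangle=0 . \tag{11}
$$

For the functions used in this section, the boundary terms vanish when $\operatorname{Re}u_i<1$ and $\operatorname{Re}u>0$. The resulting identities extend by analytic continuation. Below, $\simeq$ means equality inside $\langle\ \rangle$.

The choice $\phi=\kappa P^2$ gives

$$
6\kappa^2P^2\simeq-(2+4u\kappa)\Delta P^2+\kappa P\,(4+2\tau L_--2\Phi).
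$$

Since $4+2\tau L_--2\Phi-4A=8\Delta P$, it follows that

$$
W\simeq2A^2+\sigma\Delta P^2,\qquad \sigma=2+4(2-u)\kappa .
$$

The choice $\phi=\sigma\Phi P$ gives

$$
\sigma\Delta P^2\simeq(\theta\sigma-u\sigma)\,\Phi\,\Delta P-\tfrac14\sigma\Phi\,(Φ-2-\tau L_-).
$$

Now insert $\Delta P$ from (6). With $\chi=3-3u+u^2$, the result is

$$
\begin{aligned}
W\simeq{}&\kappa\,[2\chi\kappa-(2-u)]\,\Phi^2+\tfrac12(2-L_+)^2\\
&+\Phi\Big\{-1-2u\kappa+(\chi+1)\kappa L_++\big[(2-u)^2\kappa-\tfrac12\big]\tau L_-\Big\}.
\end{aligned} \tag{12}
$$

**Terms at most linear in $\Phi$.** Define

$$
V=\frac{\Gamma(1-u_1)\Gamma(1-u_2)\Gamma(1+u)}{\Gamma(1+u_1)\Gamma(1+u_2)\Gamma(1-u)}\equiv1-up\,\Omega .
$$

Eq. (11) with $\phi=\Phi/\Delta$ gives $u\langle\Phi\rangle=-\frac1\pi\int d^2z\,\omega\ell$, where $\ell=X\ln x+(1-X)\ln y$. The complex beta integrals are $\frac1\pi\int d^2z\,\omega X=-V/u_2$ and $\frac1\pi\int d^2z\,\omega(1-X)=-V/u_1$. Together with the standard one-loop integral, this yields

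$$
g\equiv\langle1\rangle=\frac V{u\bar u},\qquad
K\equiv\langle\Phi\rangle=-\frac{(u_1\partial_1+u_2\partial_2)V}{up}. \tag{13}
$$

A factor $x$ or $y$ lowers $u_1$ or $u_2$ by one. In the variables $(u,p)$ this gives

$$
\begin{aligned}
g_\kappa&\equiv\langle\kappa\rangle=\frac{(\bar u+p)\,g}{\bar u(1+\bar u)},\\
K_\kappa&\equiv\langle\kappa\Phi\rangle=\frac{(1-2u+2p)K-2/u^2+[2u+(u^2-2p)\partial_u+up\,\partial_p]\,\Omega}{2\bar u^2}.
\end{aligned} \tag{14}
$$

Logarithms act as derivatives. On symmetric functions, $L_+\to-2\mathcal U$, $(u_1-u_2)L_-\to\mathcal V$ and $L_-^2\to\mathcal W$, where

$$
\mathcal U=\partial_u+\tfrac u2\partial_p,\qquad \mathcal V=(u^2-4p)\partial_p,\qquad \mathcal W=(u^2-4p)\partial_p^2-2\partial_p .
$$

To remove $\tau$, integrate the divergence of the vector field $zw\,\partial_z+{\rm c.c.}$ multiplied by $\omega YD$ and by $\omega\kappa YD$. This gives

$$
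\bar u\langle\tau\Phi\rangle=-(u_1-u_2)K-\langle L_-\rangle,\qquad
(2-u)\langle\kappa\tau\Phi\rangle=-(u_1-u_2)K_\kappa-\langle\kappa L_-\rangle .
$$

Applying $\partial_2-\partial_1$, one finds

$$
\bar u\langle\tau L_-\Phi\rangle=(2-\mathcal V)K-\mathcal Wg,\qquad
(2-u)\langle\kappa\tau L_-\Phi\rangle=(2-\mathcal V)K_\kappa-\mathcal Wg_\kappa . \tag{15}
$$

**Terms quadratic in $\Phi$.** Let $h(z,\bar z)$ be a polynomial with real coefficients. Integrating $\partial_z(zwh\,\omega D^2)$ over the plane and using (5) gives

$$
\Big\langle\Phi^2\operatorname{Re}\big[(u_2z-u_1w)h+zw\,\partial_zh\big]\Big\rangle
=\Big\langle\frac\Phi Y\operatorname{Im}\big[h\,(z\ln x+w\ln y)\big]\Big\rangle . \tag{16}
$$

For $h=\bar u(z-w)\bar z\bar w-(1-u_2)z\bar w+(1-u_1)w\bar z$ this reads

$$
\big\langle[2\bar u^2\kappa^2-(\bar u+2p)\kappa]\Phi^2\big\rangle
=-\tfrac12\big\langle\Phi\,\{(1+2\bar u\kappa)L_++[\tau+2(u_1-u_2)\kappa]L_-\}\big\rangle . \tag{17}
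$$

Only one three-loop integral is left, $J=\langle\kappa\Phi^2\rangle$. Substituting (15) and (17) into (12), with $\nu=1/\bar u+\chi/\bar u^3$, one obtains

$$
\boxed{\begin{aligned}
G={}&\Big(\frac1{\bar u}+\frac{2\chi p}{\bar u^2}\Big)J
+\Big[-1-\nu+\frac\nu2\mathcal V+\frac\chi{\bar u^2}\mathcal U\Big]K\\
&+\Big[4\bar u+2\Big(\frac1{\bar u}-1-\bar u^2\Big)\mathcal U-\Big(1+\bar u+\frac\chi{\bar u^2}\Big)\mathcal V\Big]K_\kappa\\
&+\Big[\frac\nu2\mathcal W+2(1+\mathcal U)^2\Big]g-(1+\bar u)\,\mathcal Wg_\kappa .
\end{aligned}} \tag{18}
$$

## 4. The ladder integral and the explicit coefficients

Let $j(u_1,u_2)=\langle\Phi^2\rangle$. This is the three-loop ladder with two analytic indices. Eq. (16) with $h=\bar z$ and $h=\bar w$ gives

$$
\langle(u_2x-u_1\kappa)\Phi^2\rangle=\partial_2K,\qquad \langle(u_1y-u_2\kappa)\Phi^2\rangle=\partial_1K .
$$

Using $x+y+2\kappa=1$, one deduces

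$$
u^2J=p\,j-(u_1\partial_2+u_2\partial_1)K, \tag{19}
$$

$$
u_1^2\,j(u_1,u_2)-u^2\,j(u_1-1,u_2)=[u_1\partial_1-(u+u_1)\partial_2]K . \tag{20}
$$

To solve (20), take $u_2$ small and positive and consider

$$
\varphi(t)=\frac{\Gamma^2(1+t)}{\Gamma^2(1+t+u_2)}\,j(t,u_2).
$$

On the strip $|\operatorname{Re}t|\le\frac12$ the integral for $j$ converges absolutely, so $j$ is analytic and bounded there. The ratio of $\Gamma$-functions falls like $|t|^{-2u_2}$. Integrate $\pi\cot\pi(t-u_1)\,\varphi(t)$ around the strip. The horizontal sides vanish, and the vertical sides combine into $\varphi(t)-\varphi(t-1)$, which is given by (20). For $|\operatorname{Re}u_1|<\frac12$ one obtains

$$
\boxed{\;j=\frac{\Gamma^2(1+u)}{\Gamma^2(1+u_1)}\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{dt}{2i}\,
\frac{\Gamma^2(t)\,\cot\pi(t-u_1)}{\Gamma^2(1+t+u_2)}\,
\big[t\,\partial_t-(2t+u_2)\partial_2\big]K(t,u_2).\;} \tag{21}
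$$

The integrand is $O(|t|^{-3}\ln^2|t|)$, so (21) holds in a full neighborhood of $u_2=0$. Eqs. (9), (13), (14), (18), (19) and (21) determine all the $\mathcal C_n$.

For the explicit coefficients, count $u$ with degree one and $p$ with degree two. Eq. (13) gives

$$
\begin{aligned}
\Omega&=2\zeta_3+2\zeta_5(u^2-p)-2\zeta_3^2up+2\zeta_7(u^2-p)^2-4\zeta_3\zeta_5up(u^2-p)+\dots,\\
K&=(3+u\partial_u+2p\,\partial_p)\,\Omega .
\end{aligned}
$$

Through degree three, $J$ is at most linear in $p$. By (19), only $j(u,0)$ is then needed.

Put $S(u)=-\psi(1+u)-\psi(1-u)-2\gamma_E$. At $u_2=0$, eq. (20) becomes

$$
j(u,0)-j(u-1,0)=2S\,(uS)'/u^3 . \tag{22}
$$

The inversion $z\to1/z$ gives $j(u-1,0)=j(-u,0)$, so (22) fixes the odd part of $j(u,0)$.

For the even part, use the same inversion to write

$$
j(u,0)=\frac8\pi\int_{|z|<1}d^2z\,\frac{D^2}{y}\,\big(x^{-1-u}+x^u\big).
$$

The angular integral is a power series in $x$ whose coefficients are quadratic in $\ln x$. Termwise integration gives a series of partial fractions, and (22) fixes their coefficients:

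$$
j(u,0)=\sum_{n\ge k\ge1}\ \sum_{s=1}^3e_s(k)\Big[\frac1{(n-u)^s}+\frac1{(n+1+u)^s}\Big].
$$

Here $e_s(k)$ is the coefficient of $(k-u)^{-s}$ on the right of (22). With $H_k=\sum_{i\le k}1/i$,

$$
e_3=\frac2{k^2},\qquad e_2=\frac8{k^3}-\frac{4H_k}{k^2},\qquad e_1=\frac{20}{k^4}-\frac{16H_k}{k^3}.
$$

The series converges absolutely. Its $u^2$ coefficient is

$$
28\zeta_7-28\zeta(6,1)+24\zeta(5,2)+24\zeta(4,3)+8\zeta(3,4)-24\zeta(4,2,1)-32\zeta(3,3,1)=\tfrac{63}2\zeta_7 .
$$

In the basis $(\zeta_7,\zeta_2\zeta_5,\zeta_3\zeta_4)$, the six multiple zeta values are, in the order written [20],

$$
(3,-1,-1),\ \ (-11,5,2),\ \ (17,-10,0),\ \ (-18,10,1),\ \ (-\tfrac{221}{16},\tfrac{11}2,\tfrac72),\ \ (\tfrac{61}8,-\tfrac92,0).
$$

The constant term of $j$ is fixed by the regularity of $J$ in (19). Thus

$$
\begin{aligned}
j(u,0)&=20\zeta_5+12\zeta_3^2u+\tfrac{63}2\zeta_7u^2+32\zeta_3\zeta_5u^3+\dots,\\
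J&=-10\zeta_5+12\zeta_3^2u+\zeta_7\big(\tfrac72p-28u^2\big)+32\zeta_3\zeta_5u^3+\dots
\end{aligned} \tag{23}
$$

Substitution into (18) gives $G=12/u$ plus the regular terms in table 1.

Table 1. The Taylor coefficients of $G-12/u$.

| | $1$ | $\zeta_3$ | $\zeta_5$ | $\zeta_3^2$ | $\zeta_7$ | $\zeta_3\zeta_5$ |
|---|---|---|---|---|---|---|
| $1$ | 22 | −20 | −10 | 0 | 0 | 0 |
| $u$ | 28 | −36 | 20 | 12 | 0 | 0 |
| $u^2$ | 26 | −52 | 38 | 0 | −28 | 0 |
| $p$ | 0 | 76 | −64 | −24 | 7/2 | 0 |
| $u^3$ | 12 | −80 | 32 | −8 | 56 | 32 |
| $up$ | 0 | 220 | −192 | 12 | −161/2 | 0 |

From (8),

$$
F(1+u)=\frac4u-4+\Big(\frac{40}3-4\zeta_3\Big)(u-u^2)+(28-4\zeta_3-10\zeta_5)u^3+\dots
$$

Eq. (9) now gives

$$
\begin{aligned}
\mathcal C_0&=12,\\
\mathcal C_1&=\tfrac{92}3-\tfrac{40}3\zeta_3-\tfrac{20}3\zeta_5,\\
\mathcal C_2&=\tfrac{598}9-12\zeta_2-\tfrac{452}9\zeta_3+\tfrac{20}9\zeta_5+8\zeta_3^2,\\
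\mathcal C_3&=\tfrac{2198}{27}-\tfrac{2360}{27}\zeta_3+\tfrac{842}{27}\zeta_5+\tfrac{32}3\zeta_3^2-\tfrac{329}{18}\zeta_7-\zeta_2\,\mathcal C_1,\\
\mathcal C_4&=\tfrac{48211}{486}-\tfrac{28942}{243}\zeta_3-21\zeta_4+\tfrac{8200}{243}\zeta_5+\tfrac83\zeta_3^2-\tfrac{56}{27}\zeta_7+\tfrac{64}3\zeta_3\zeta_5-\zeta_2\,\mathcal C_2 .
\end{aligned} \tag{24}
$$

Keeping the highest power of $N$ at each order,

$$
\sum_nc_na^n=12a^2-2.5755\,Na^3+0.0332\,N^2a^4+0.7835\,N^3a^5-0.3409\,N^4a^6+\dots \tag{25}
$$

## 5. $\Gamma$ with a heavy virtual top quark

At leading power in $1/m_t$, a top loop without a Higgs vertex is absorbed into the $N$-flavor parameters. The term proportional to $m_f^2$ in $\langle j_tj_t\rangle$ starts at $a^3N^0$ and is subleading in $N$. Hence only the double triangles $\langle j_fj_t\rangle+\langle j_tj_f\rangle$ are needed.

In their large-mass expansion [17], two regions have an imaginary part at leading power. The other regions are scaleless or polynomial in $Q^2$.

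**Gluon momenta of order $Q$.** Eq. (4) for the top loop reduces to $(k_{1\nu}k_{2\mu}-\kappa\delta_{\mu\nu})/(3m_t^2)$. Contracting it with (6), one finds the contribution

$$
\frac3{8\pi^2}\,m_f^2\,\frac49\,a^2(Q^2)^{1-u}\,G_t,\qquad
G_t=\langle-2\kappa t_\perp-2xyP\rangle=\big\langle2\kappa^2\Phi+\kappa(L_+-2)-\ell\big\rangle . \tag{26}
$$

This integral converges for $\operatorname{Re}u_i<1$, $\operatorname{Re}u>1$ and is continued from there.

Eq. (11) with $\phi=\Phi$ gives $(2-u)\langle\Delta\Phi\rangle=\frac12\langle\ell\rangle-K_\kappa$. Shifting the arguments in (13) gives

$$
\begin{aligned}
\langle\ell\rangle&=-\mathcal Ug+\frac{(2-\mathcal V)g}{2(1+\bar u)},\\
\langle xy\Phi\rangle&=\frac{1-2p/u^2+2p/(u\bar u)+p^2K-2p(u+p/\bar u)\Omega-2p^2\,\mathcal U\Omega}{\bar u^2(1+\bar u)^2}.
\end{aligned} \tag{27}
$$

With $\kappa^2=xy-\Delta$, one therefore obtains the closed form

$$
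\boxed{\;G_t=2\langle xy\Phi\rangle+\frac{2K_\kappa-(2+\bar u)\langle\ell\rangle}{1+\bar u}-2(1+\mathcal U)g_\kappa .\;} \tag{28}
$$

Through degree two its expansion is

$$
\begin{aligned}
G_t={}&-\frac3{2u^2}-\frac{9+6p}{2u}-\frac{59}8+3\zeta_3+\Big(3\zeta_3-\frac{39}4\Big)u\\
&+\Big(-\frac{373}{32}+\frac74\zeta_3+5\zeta_5\Big)u^2+\Big(-\frac{17}2+\frac{25}2\zeta_3-5\zeta_5\Big)p+\dots
\end{aligned}
$$

**Gluon momenta of order $m_t$.** The top loop, both gluons and the light quark line between them shrink to a local vertex. By the low-energy theorem [21], the insertion of $j_t$ acts as $m_t\partial/\partial m_t$ on the top loop in (2).

For a transverse gluon line, the light quark self-energy at small momentum has no wave-function part in four dimensions. Its mass part is $m_f\int(dx/x)\,a(x)$. Each Yukawa vertex is therefore multiplied by

$$
1+2\int_0^\infty\frac{dx}x\,a^2(x)\int_0^1d\xi\,\frac{\xi\bar\xi\,m_t^2}{m_t^2+\xi\bar\xi x}.
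$$

With the weight $x^{-u}$ from (3), the double integral is

$$
\int_0^\infty\frac{dx}{x^{1+u}}\int_0^1d\xi\,\frac{\xi\bar\xi\,m_t^2}{m_t^2+\xi\bar\xi x}
=-\frac{\pi}{\sin\pi u}\,\frac{\Gamma^2(2+u)}{\Gamma(4+2u)}\,(m_t^2)^{-u}. \tag{29}
$$

Adding the two regions, with $L=\ln(M_H^2/m_t^2)$, one obtains

$$
\boxed{\begin{aligned}
d_{n+2}&=(n+1)!\Big(-\frac N6\Big)^n\mathcal T_n+O(N^{n-1}),\\
\sum_n\mathcal T_nu^n&=-e^{5u/3}\Big[\frac49\,\frac{\sin\pi u}\pi\,\bar G_t+\frac{4\pi}{\sin\pi u}\,\frac{\Gamma^2(2+u)}{\Gamma(4+2u)}\,e^{uL}\Big].
\end{aligned}} \tag{30}
$$

The poles $\pm2/(3u)$ of the two regions cancel. The first four coefficients are

$$
\begin{aligned}
\mathcal T_0={}&\tfrac{28}9-\tfrac23L,\\
\mathcal T_1={}&\tfrac{115}{18}-\tfrac23\zeta_2-\tfrac43\zeta_3-\tfrac13L^2,\\
\mathcal T_2={}&\tfrac{2419}{162}-\tfrac{28}9\zeta_2-\tfrac{44}9\zeta_3-\tfrac{31}{27}L-\tfrac19L^3,\\
\mathcal T_3={}&\tfrac{94427}{5832}-\tfrac{407}{54}\zeta_2-\tfrac{52}9\zeta_3+\tfrac52\zeta_4-\tfrac{50}{27}\zeta_5+\tfrac43\zeta_2\zeta_3\\
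&+\big(\tfrac{394}{243}-\tfrac43\zeta_3\big)L-\tfrac{31}{54}L^2-\tfrac1{36}L^4 .
\end{aligned} \tag{31}
$$

The new $O(\alpha_s^5)$ term is $d_5=-\frac19N^3\mathcal T_3+O(N^2)$.

## 6. Checks, scale dependence and the theoretical uncertainties

**Comparison with fixed orders.** The value $\mathcal C_0=4+8$ reproduces the result of [3] and its division into nonsinglet and singlet parts in [4].

The three-loop singlet constant is also reproduced. In $4-2\varepsilon$ dimensions and at large momentum, each triangle acquires a factor $1+2\varepsilon$. The transverse trace gives $1-2\varepsilon/3$, and the angular measure gives $1+\varepsilon$. The pole $12/u$ thus corresponds to $(4/\varepsilon)(1+13\varepsilon/3)$, which adds $52/3$ to the first row of table 1. Twice the $\overline{\rm MS}$ result is

$$
\tfrac{236}3-40\zeta_3-20\zeta_5-24\ln(Q^2/\mu^2),
$$

in agreement with eq. (12) of [5].

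In the notation of [9], the leading-$N$ part of $\sum d_na^n$ is that of $2(C_2-1)-\frac a{12}\Delta_{12}$. The expressions in that paper give $\mathcal T_0$, $-\frac N3\mathcal T_1$ and $\frac{N^2}6\mathcal T_2$, term by term. This tests the triangle, eq. (13) and the treatment of two chains against a four-loop calculation.

**Large orders.** Let $M=(x+y)/2$ be large. Direct expansion of (6), averaged over angles, gives $W=12-(6\ln M+9)/M+\dots$ Including the expansion of the measure (7), this implies

$$
G=-\frac6{(1+u)^2}-\frac{9+6p}{1+u}+O(1)\qquad(u\to-1).
$$

Eq. (18) gives the same singular terms, its triple poles cancelling. This is a check of the reduction for general $p$.

The infrared behavior of $W$ shows that $\bar G$ has no singularities in $|u|<2$ other than $u=0$ and $u=-1$. In the same disc, $F(1+u)$ has the double pole $-2/(1+u)^2$ and simple poles at $u=0$ and $u=1$. The sine in (9) removes all simple poles. The only singularity left is $6e^{-5/3}/(1+u)$. Therefore, for every $1<\rho<2$, the leading-$N$ part of $c_{n+2}$ is

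$$
6e^{-5/3}\,(n+1)!\,(N/6)^n\,\big[1+O(\rho^{-n})\big]. \tag{32}
$$

**Scale dependence.** For a general $\mu$, the generating functions in (9) and (30) are multiplied by $(\mu^2/M_H^2)^u$. This gives every scale logarithm at the highest power of $N$. The running of the masses and the choice between the pole and running top mass affect only lower powers.

**Uncertainties.** Only the highest power of $N$ in $c_n$ and $d_n$ has been obtained, and the coefficients $b_n$ are not treated. At $N=5$ the highest power is not by itself a reliable estimate of a full coefficient. For example, it supplies about 20 of the total $d_4\approx398$ [9]. The new terms are also far below the present experimental precision. They serve as exact constraints on future multiloop calculations and on extrapolations such as [13].

## 7. Summary

The $O(\alpha_s^2)$ light virtual quark correction of [3] has been extended to all orders at the highest power of $N$. The two-chain double triangle reduces to $\Gamma$-functions, their derivatives and one ladder integral, for which a one-fold representation was derived. The coefficients are explicit through $O(\alpha_s^6N^4)$, and their large-order behavior is determined together with its normalization. The same method gives the leading-$N$ top-induced series in closed form. It agrees with all three known orders and provides the $O(\alpha_s^5N^3)$ term.
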